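\documentclass[smallextended]{svjour3}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[american]{babel}

\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\ahat}{\hat A}
\newcommand{\ehat}{\hat E}
\newcommand{\khat}{\hat K}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{The disturbance of a weak measurement is not of second order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A weak measurement of strength $\lambda$ is often said to disturb the system only at order $\lambda^2$. We prove that this is false in every hidden-variable model that describes two successive weak measurements and post-selection. Neither noncontextuality nor a bound on the hidden values is assumed. For a fixed number $n\ge2$ of measurements of an observable with variance $\sigma^2>0$ in a pure state, the least possible probability of disturbance is $(1+o(1))\binom n2\sigma^2\lambda^2\ln(1/\lambda)$, in every finite dimension. For one measurement it is of order $\lambda^2$. The logarithm arises because a quantity whose conditional averages are the weak values must have infinite variance.
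\end{abstract}

\section{Introduction}

The dispute about disturbance in weak measurements is partly a dispute about what has been assumed. We therefore begin by fixing the experiment, the class of explanations, and the hypothesis to be tested.

A system of finite dimension $d$ is prepared in the state $|\psi\rangle$. An observable $\ahat$ is coupled with strength $\lambda>0$ to a von Neumann meter whose position has the standard Gaussian density $G(x)=(2\pi)^{-1/2}e^{-x^2/2}$. The reading $x$ corresponds to the Kraus operator
\begin{equation}
 \khat_x=\sqrt{G(x-\lambda\ahat)}=\sqrt{G(x)}\,e^{\lambda x\ahat/2-\lambda^2\ahat^2/4}.
 \label{eq:kraus}
\end{equation}
After $m$ such measurements, each with a fresh meter, we make a final measurement described by a POVM $\{\ehat_j\}$ with finitely many outcomes. The joint density is
\begin{equation}
 P(x_1,\dots,x_m,j)=\big\|\ehat_j^{1/2}\khat_{x_m}\cdots\khat_{x_1}|\psi\rangle\big\|^2 .
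 \label{eq:born}
\end{equation}
For one meter and post-selection on $|\varphi\rangle$, expanding \eqref{eq:kraus} gives
\begin{equation}
 P(x,\varphi)=G(x)\Big(|\langle\varphi|\psi\rangle|^2
 +\lambda x\re\big[\langle\psi|\varphi\rangle\langle\varphi|\ahat|\psi\rangle\big]\Big)+O(\lambda^2).
 \label{eq:first}
\end{equation}
Here the absolute remainder, integrated against $1+|x|$, is $O(\lambda^2)$ uniformly in $\varphi$. The post-selected readings are thus shifted by $\lambda\re\ahat_w$, where $\ahat_w=\langle\varphi|\ahat|\psi\rangle/\langle\varphi|\psi\rangle$ is the weak value \cite{AAV88}. It is called anomalous when its real part lies outside the range of the eigenvalues. Adding a constant to $\ahat$ only translates the readings, so we always take $\langle\psi|\ahat|\psi\rangle=0$. We put
\[
 \sigma:=\|\ahat|\psi\rangle\|,\qquad \ell:=\ln(1/\lambda),
\]
and assume $\sigma>0$.

A weak measurement changes the post-selection probability only by $O(\lambda^2)$, and this is often taken to be the order of its disturbance \cite{Hof10,BFB13}. Ipsen \cite{Ips21} named the resulting hypothesis \emph{disturbance insignificance} (DI). He argued that it does not follow from quantum mechanics, since random kicks of order $\lambda$ give the same post-selection probability. This leaves open whether DI can be true, and how much disturbance is really unavoidable.

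In its second formulation in Ref.~\cite{Ips21}, DI says that the first-order change of the quantum state is Bayesian updating, and that disturbance enters at order $\lambda^2$. Bayesian updating is updating about something. We call that something the \emph{ontic state} $\omega$, and use the usual framework of ontological models \cite{Spe05}. A \emph{model of depth $n$} consists of
\begin{itemize}
\item a probability measure $\mu$ on a standard Borel space of ontic states, describing the preparation;
\item for each weak measurement, a Markov kernel $\Gamma(\ud x,\ud\omega'|\omega)$, giving the reading and the new ontic state;
\item for each POVM, measurable \emph{responses} $\xi_j(\omega)\ge0$ with $\sum_j\xi_j=1$.
\end{itemize}
It must reproduce \eqref{eq:born} for all POVMs and all $0\le m\le n$. The meters are identical and independent, so a repeated measurement is represented by the same kernel each time. Nothing else is required. In particular, $\xi_j$ may depend on the whole POVM, $\omega$ may include $|\psi\rangle$, and the meter may respond to $\omega$ in any way.

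Let $D$ be the probability that the first weak measurement changes $\omega$. Let $\Delta_n$ be the probability that at least one of $n$ successive weak measurements does so. We distinguish two readings of the hypothesis, as $\lambda\to0$.

\noindent\textbf{Strict DI}: \emph{The disturbance is of second order, $D=O(\lambda^2)$.}

\noindent\textbf{Loose DI}: \emph{The disturbance is small compared with the signal, $D=o(\lambda)$.}

The known obstructions are of two kinds. Anomalous weak values conflict with DI if the value registered by the meter is confined to the spectrum of $\ahat$. This confinement is either assumed \cite{WJ08} or derived from noncontextuality \cite{Pus14,KLP19}, and someone who regards weak values as properties of the system will reject it. The second kind needs no such bound. It includes the dependence of sequential weak measurements on their order \cite{BFB13,Ips21}, and the recent inequality of Rybotycki et al.\ for two identical meters \cite{Ryb26}. These effects occur in correlations of size $\lambda^2$, which is the size of the disturbance that strict DI permits.

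Our first result excludes strict DI, whatever its constant.

\begin{theorem}\label{thm:lower}
Fix $n\ge2$. In every model of depth $n$,
\begin{equation}
 nD\ \ge\ \Delta_n\ \ge\ \binom n2\sigma^2\lambda^2\,(\ell-2\ln\ell)-O(\lambda^2).
 \label{eq:lower}
\end{equation}
The implied constant depends only on $n$, $\ahat$ and $\psi$. The entire model may depend on $\lambda$.
\end{theorem}

The second result shows that the leading term is optimal. It also covers noncommuting observables. Let $\mathcal A$ be a compact set of observables, each with mean zero in $|\psi\rangle$, and let every meter in \eqref{eq:born} measure any member of $\mathcal A$. In this setting $\sigma>0$ denotes the largest of their standard deviations, and $s\le2(d-1)$ is the dimension of the real span of the vectors $\ahat|\psi\rangle$.

\begin{theorem}\label{thm:upper}
Fix $n\ge1$ and $\beta>1$. There is a model of depth $n$ for $\mathcal A$, valid for all sufficiently small $\lambda$, in which every sequence of $n$ observables satisfies
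\begin{equation}
 \Delta_n\le\beta s^2\binom n2\sigma^2\lambda^2\ell+O(\lambda^2).
 \label{eq:upper}
\end{equation}
The preparation measure and the responses do not depend on $\lambda$.
\end{theorem}

For one observable $s=1$. The infimum $\Delta_n^{\min}$ of $\Delta_n$ over models of depth $n$ therefore obeys
\begin{equation}
 \boxed{\ \Delta_n^{\min}=(1+o(1))\binom n2\sigma^2\lambda^2\ln\frac1\lambda\qquad(n\ge2).\ }
 \label{eq:main}
\end{equation}
In contrast, $\Delta_1^{\min}$ is of exact order $\lambda^2$.\footnote{The upper bound is \eqref{eq:upper}. For the lower bound, the response to the effect $1-|\psi\rangle\langle\psi|$ vanishes $\mu$-almost everywhere, while after one weak measurement this outcome has probability $\sigma^2\lambda^2/4+O(\lambda^4)$.} Strict DI thus survives every experiment with one meter and fails with two. Loose DI survives any fixed number of meters.

Section \ref{sec:lower} proves Theorem \ref{thm:lower}. Section \ref{sec:values} characterizes the hidden quantities that have the weak values as conditional averages, and Section \ref{sec:upper} uses such quantities to prove Theorem \ref{thm:upper}. One construction is deferred to Appendix \ref{app:vector}. Appendix \ref{app:lit} compares the results with earlier work in more detail.

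\section{What a second meter reveals}
\label{sec:lower}

The idea is as follows. If the system is rarely disturbed, a large weak value means that the meter responds strongly to some rare ontic states. Two meters would both respond to these states, and their readings would be correlated. Each scale of weak values contributes about $\lambda^2$ to this correlation, and the contributions add. Quantum mechanics allows only $O(\lambda^2)$ in total, so disturbance has to cancel the excess.

Write $\ahat|\psi\rangle=\sigma|\bot\rangle$, and consider the post-selections
\begin{equation}
 |\varphi_\tau^\pm\rangle=\sqrt{p_\tau}\,|\psi\rangle\pm\sqrt{1-p_\tau}\,|\bot\rangle,
 \qquad p_\tau=\frac1{4\tau^2},\qquad\tau=1,\dots,N.
 \label{eq:ladder}
\end{equation}
Each is tested by its own two-outcome measurement, with response $\xi_\tau^\pm$. Define
\[
 t(\omega):=\sum_{\tau=1}^N\big(\xi_\tau^+(\omega)-\xi_\tau^-(\omega)\big),\qquad
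 H_N:=\sum_{\tau=1}^N\frac1\tau .
\]
We write $\E$ for expectations in the model, with $\omega$ the initial ontic state. Clearly $|t|\le N$. Since $0\le\xi_\tau^\pm\le1$ and $\E\xi_\tau^\pm=p_\tau$, dropping the negative cross terms gives
\begin{equation}
 \E t^2\le2\sum_{\tau,\tau'}p_{\max(\tau,\tau')}=2\sum_{\tau=1}^N\frac{2\tau-1}{4\tau^2}\le H_N .
 \label{eq:t2}
\end{equation}
The first-order coefficient in \eqref{eq:first} is $\pm\sigma\sqrt{p_\tau(1-p_\tau)}$, and
\begin{equation}
 H_N-1\le\sum_{\tau=1}^N2\sqrt{p_\tau(1-p_\tau)}\le H_N .
 \label{eq:signal}
\end{equation}
We take $N=\lfloor1/(\lambda\ell^2)\rfloor$. For small $\lambda$ this gives $\ell-2\ln\ell\le H_N\le\ell$.

The signs of the readings already refute strict DI. Let $\omega'$ be the state after the first measurement, and let $\chi(\omega)$ be the mean of $\sgn x$ given $\omega$. The two quantities
\begin{align*}
 S&:=\sum_\tau\int\ud x\,\sgn(x)\,[P(x,\varphi_\tau^+)-P(x,\varphi_\tau^-)]=\E[\sgn(x_1)\,t(\omega')],\\
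 C&:=\E[\sgn(x_1)\sgn(x_2)]=\E[\sgn(x_1)\,\chi(\omega')]
\end{align*}
are measurable in the laboratory. Replacing $\omega'$ by $\omega$ turns them into $\E[\chi t]$ and $\E\chi^2$, with errors of at most $2ND$ and $2D$. The Cauchy--Schwarz inequality and \eqref{eq:t2} then give
\begin{equation}
 S\le\sqrt{H_N\,(C+2D)}+2ND .
 \label{eq:test}
\end{equation}
By \eqref{eq:first} and \eqref{eq:signal}, $S=(\sqrt{2/\pi}+o(1))\sigma\lambda\ell$. Also $C=O(\lambda^2)$, because the readings are distributed as independent Gaussians with common mean $\lambda a$, where $a$ is a random eigenvalue of $\ahat$. Hence
\begin{equation}
 D\ge(1/\pi-o(1))\,\sigma^2\lambda^2\ell .
 \label{eq:signbound}
\end{equation}
To obtain the optimal constant we use the full readings.

\begin{proof}[of Theorem \ref{thm:lower}]
Let $q(B|\omega):=\Gamma(B\times\{\omega\}|\omega)$ be the probability of a reading in $B$ with no disturbance, and put $w(\omega):=q(\mathbb R|\omega)$. Then $D=1-\E w$ and $\Delta_n=1-\E w^n$, so $D\le\Delta_n\le nD$.

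\emph{Step 1: repetition limits the response.} Let $c_a$ be the Born weight of the eigenvalue $a$, and let $\gamma_a$ be the measure with density $G(x-\lambda a)$. Undisturbed runs form a subset of all runs, so for every Borel set $B$,
\begin{equation}
 \E\,q(B|\omega)^n\le P(x_1,\dots,x_n\in B)=\sum_ac_a\gamma_a(B)^n .
 \label{eq:repeat}
\end{equation}
Given a finite partition of $\mathbb R$ into intervals of positive length, let $r(x|\omega)$ equal $q(B|\omega)/\gamma_0(B)$ on each cell $B$. By \eqref{eq:repeat} and Jensen's inequality on each cell,
\begin{equation}
 \E\int G\,r^n\le\sum_ac_a\int G\Big(\frac{\ud\gamma_a}{\ud\gamma_0}\Big)^n
 =\sum_ac_ae^{n(n-1)\lambda^2a^2/2}=1+O(\lambda^2).
 \label{eq:moment}
\end{equation}
Now refine along partitions that generate the Borel sets. For each $\omega$ the functions $r$ form a martingale under $\gamma_0$, and $\int Gr^n$ increases. By monotone convergence this martingale is bounded in $L^n$ for almost every $\omega$. It therefore converges in $L^n$ to a density of $q(\cdot|\omega)$ with respect to $\gamma_0$. From now on $r$ denotes this density. It satisfies \eqref{eq:moment} and $\int Gr=w$, whence
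\begin{equation}
 \E\Big[\int G\,r^n-w^n\Big]\le\Delta_n+O(\lambda^2).
 \label{eq:step1}
\end{equation}

\emph{Step 2: a test function.} Put
\[
 f(x):=x\,\mathbf 1_{|x|\le\ell},\qquad h(x,\omega):=\sigma\lambda f(x)t(\omega).
\]
Then $|h|\le\sigma/\ell$, $\int Gh=0$ and $\E\int Gh^2\le\sigma^2\lambda^2H_N$. Convexity gives $r^n\ge nr\zeta^{n-1}-(n-1)\zeta^n$ for every $\zeta\ge0$. We choose $\zeta=w\,[1+(n-1)h]^{1/(n-1)}$, for which
\[
 \zeta^n=w^n\Big[1+nh+\frac n2h^2\big(1+O(1/\ell)\big)\Big].
\]
Integrating, and using $w\le1$ in the last term, we find
\[
 \int G\,r^n-w^n\ge\binom n2\Big[2w^{n-1}\int G\,rh-\big(1+O(1/\ell)\big)\int G\,h^2\Big].
\]
Since $|\int Grh|\le\sigma/\ell$ and $\E(1-w^{n-1})\le\Delta_n$, the factor $w^{n-1}$ can be removed at an average cost of $O(\Delta_n/\ell)$. With \eqref{eq:step1} this yields
\begin{equation}
 \big(1+O(1/\ell)\big)\Delta_n\ge\binom n2\Big[2\,\E\int G\,rh-\sigma^2\lambda^2H_N\Big]-O(\lambda^2).
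 \label{eq:step2}
\end{equation}

\emph{Step 3: the weak values.} The quantity $\E\int Grh$ is the contribution of the undisturbed runs to $\E h(x_1,\omega')$. The disturbed runs contribute at most $\sigma D/\ell$. By \eqref{eq:first} and \eqref{eq:signal},
\begin{align*}
 \E h(x_1,\omega')&=\sigma\lambda\sum_\tau\int\ud x\,f(x)\,[P(x,\varphi_\tau^+)-P(x,\varphi_\tau^-)]\\
 &\ge\sigma^2\lambda^2(H_N-1)\int_{-\ell}^{\ell}\ud x\,x^2G(x)-O(N\lambda^3)\\
 &=\sigma^2\lambda^2H_N-O(\lambda^2).
\end{align*}
Substitution in \eqref{eq:step2} gives
\[
 \big(1+O(1/\ell)\big)\Delta_n\ge\binom n2\sigma^2\lambda^2H_N-O(\lambda^2),
\]
and \eqref{eq:lower} follows from the bounds on $H_N$. \qed
\end{proof}

We add three remarks on the scope of the argument.

1) The disturbance has consequences for later outcomes. In the derivation of \eqref{eq:test}, $D$ can be replaced by the largest of the numbers $\E|\xi_\tau^\pm(\omega')-\xi_\tau^\pm(\omega)|$ and $\frac12\E|\chi(\omega')-\chi(\omega)|$. Each is the mean absolute change in the probability of some later outcome. So \eqref{eq:signbound} cannot be met by changing an irrelevant part of $\omega$.

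2) Exact agreement with quantum mechanics is not needed for \eqref{eq:signbound}. Errors of size $e$ in the individual probabilities change $C$ by $O(e)$, $S$ by $O(Ne)$, and the bound \eqref{eq:t2} by $O(N^2e)$. The conclusion is unchanged when $e=o(\lambda^2\ell)$.

3) Inequality \eqref{eq:test} holds for any meter with a readout in $[-1,1]$. Suppose that the correlation of the readout with the post-selection is a fixed nonzero multiple of $\lambda\re[\langle\psi|\varphi\rangle\langle\varphi|\ahat|\psi\rangle]$, up to a uniform $O(\lambda^2)$, and that $C=O(\lambda^2)$. Then $D$ is again at least of order $\lambda^2\ell$.

\section{Weak values as conditional averages}
\label{sec:values}

Under DI one wants $\re\ahat_w$ to be the average of a pre-existing quantity $\alpha(\omega)$ over the systems that would have passed the post-selection. That is, for each POVM there should be responses with
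\begin{equation}
 \E\xi_j=\langle\psi|\ehat_j|\psi\rangle,\qquad
 \E[\alpha\xi_j]=\re\langle\psi|\ehat_j\ahat|\psi\rangle .
 \label{eq:value}
\end{equation}
We now determine which distributions of $\alpha$ allow this.

For integrable random variables, write $W\preceq V$ if their means agree and $\E(W-z)_+\le\E(V-z)_+$ for all real $z$. This is the convex order. Strassen's theorem \cite{Str65} states that $W\preceq V$ exactly when the two can be coupled so that $\E[V|W]=W$.

Let $T$ have the density $\frac12(1+z^2)^{-3/2}$, a rescaled Student distribution with two degrees of freedom. Integration gives
\begin{equation}
 \E(T-z)_+=\tfrac12\big(\sqrt{1+z^2}-z\big).
 \label{eq:stoploss}
\end{equation}
For $L>0$, define $T_L$ by replacing $T$ on each of the tails $\pm T>L$ by its conditional mean there, which is $\pm(L+\sqrt{1+L^2})$. The central part contributes $\arsinh L-L/\sqrt{1+L^2}$ to the second moment, and the tails contribute $1+L/\sqrt{1+L^2}$. Thus
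\begin{equation}
 \E T_L^2=1+\arsinh L .
 \label{eq:TL}
\end{equation}
The next lemma rests on the classical fact that \eqref{eq:stoploss} bounds $\E(W-z)_+$ for every $W$ of mean zero and variance at most one \cite{Sca58,Hur08}.

\begin{lemma}\label{lem:coupling}
Let $(p_j)$ be a finite probability vector, and let $w_j$ be real numbers with $\sum p_jw_j=0$ and $\sum p_jw_j^2\le1$. Suppose either that $T\preceq V$, or that $V=T_L$ and all $|w_j|\le L$. Then there are functions $\xi_j(V)\ge0$, summing to one, with $\E\xi_j=p_j$ and $\E[V\xi_j]=p_jw_j$.
\end{lemma}

\begin{proof}
Draw $j$ with probability $p_j$ and put $W=w_j$. Then
\[
 \E(W-z)_+=\tfrac12\big(\E|W-z|-z\big)\le\tfrac12\big(\sqrt{1+z^2}-z\big),
\]
so $W\preceq T$. In the second case we also have $W\preceq T_L$. Indeed, $\E(T_L-z)_+=\E(T-z)_+$ for $|z|\le L$, while for $|z|>L$ we have $\E(W-z)_+=(-z)_+\le\E(T_L-z)_+$. In either case, draw $V$ given $W$ according to Strassen's coupling, and let $\xi_j(V)$ be the conditional probability of $j$ given $V$. \qed
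\end{proof}

\begin{proposition}\label{prop:student}
An integrable random variable $\alpha$ admits responses satisfying \eqref{eq:value} for every POVM if and only if $\sigma T\preceq\alpha$. Every such $\alpha$ has infinite variance.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:value} holds. The trivial POVM gives $\E\alpha=0$. Post-selection on $|\varphi\rangle=\sqrt p\,|\psi\rangle+\sqrt{1-p}\,|\bot\rangle$ gives
\[
 \E(\alpha-z)_+\ge\E[(\alpha-z)\xi_\varphi]=\sigma\sqrt{p(1-p)}-zp .
\]
The maximum over $p$ is $\frac12(\sqrt{\sigma^2+z^2}-z)=\E(\sigma T-z)_+$, so $\sigma T\preceq\alpha$. This expression behaves as $\sigma^2/(4z)$ for large $z$. A finite variance would instead imply $\E(\alpha-z)_+=o(1/z)$.

Conversely, suppose $\sigma T\preceq\alpha$. Apply Lemma \ref{lem:coupling} with $V=\alpha/\sigma$, $p_j=\langle\psi|\ehat_j|\psi\rangle$ and $w_j=\re\langle\psi|\ehat_j|\bot\rangle/p_j$, omitting outcomes with $p_j=0$. Its hypotheses hold because $\langle\psi|\bot\rangle=0$ and $p_jw_j^2\le\langle\bot|\ehat_j|\bot\rangle$. \qed
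\end{proof}

This also identifies a broad class of models in which the explanation proposed in Ref.~\cite{Ips21} is forced. Let $\mu$ and the responses be independent of $\lambda$, and suppose that $\lambda^{-1}\E[x|\omega]$ converges in $L^1$ to some $\alpha$ of finite variance. For the post-selection used in the proof, the average of $\alpha$ over the systems that would have passed it satisfies
\[
 \frac{|\E[\alpha\xi_\varphi]|}{p}\le\Big(\frac{\E[\alpha^2\xi_\varphi]}{p}\Big)^{1/2}=o(p^{-1/2})\qquad(p\to0).
\]
The weak value is $\sigma\sqrt{(1-p)/p}$. So, as it grows, the fraction of it that is due to disturbance tends to one.

\section{Sequential measurements with the least disturbance}
\label{sec:upper}

We prove Theorem \ref{thm:upper} by splitting the quantum statistics into a large part with no disturbance and a small remainder. The same strategy defines the local fraction of a Bell experiment \cite{EPR92}. The difficulty is to keep the remainder nonnegative for all readings and all post-selections. Implied constants in this section may depend on $n$, $\beta$, $d$, $\psi$ and $\mathcal A$, but not on the POVM.

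Choose a basis $|e_1\rangle,\dots,|e_s\rangle$ of the real span of the vectors $\ahat|\psi\rangle$, orthonormal for $\re\langle\cdot|\cdot\rangle$. Each $|e_\nu\rangle$ is orthogonal to $|\psi\rangle$. Let $v_A\in\mathbb R^s$ be the coordinates of $\ahat|\psi\rangle$, so that $|v_A|\le\sigma$. For a POVM define $p_j$, a vector $b_j\in\mathbb R^s$, and $R_j$ by
\[
 p_j:=\langle\psi|\ehat_j|\psi\rangle,\qquad
 b_{j\nu}:=\re\langle\psi|\ehat_j|e_\nu\rangle,\qquad
 R_j:=(\tr\ehat_j/p_j)^{1/2}.
\]
Outcomes with $p_j=0$ have $b_j=0$. We omit them from the sums below and give them zero response on the initial ontic states. The Cauchy--Schwarz inequality gives
\begin{equation}
 |\langle\psi|\ehat_j|\phi\rangle|\le p_jR_j\|\phi\|\quad\text{for all }|\phi\rangle,
 \qquad\text{hence}\quad|b_j|\le p_jR_j .
 \label{eq:cs}
\end{equation}
Using also $\sum_j\ehat_j=1$, we have
\begin{equation}
 \sum_jb_j=0,\qquad\sum_jb_{j\nu}^2/p_j\le1,\qquad\sum_jp_jR_j^2\le d .
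 \label{eq:sums}
\end{equation}

We need a hidden vector that reproduces the $b_j$, and that produces an outcome with large $R_j$ only in rare ontic states of a matching scale. It is constructed in Appendix \ref{app:vector}.

\begin{lemma}\label{lem:vector}
For every $\beta>1$ there are scales $\rho_k=\rho_0\Lambda^k$, with $\rho_0\ge1$ and $\Lambda\ge2$, a standard probability space divided into levels $k=0,1,\dots$, and a random vector $\alpha\in\mathbb R^s$ with the following properties.

(i) Level $k$ has probability $\pi_k=O(\rho_k^{-2})$, and on it $|\alpha|\le4s\rho_k$. For $k\ge1$, $\E[|\alpha|^2;\text{level }k]\le\beta s^2\ln\Lambda$.

(ii) Every POVM has responses with $\E\xi_j=p_j$ and $\E[\alpha\xi_j]=b_j$.

(iii) Put $J_0=\{j:R_j\le\rho_0\}$ and $J_k=\{j:\rho_{k-1}<R_j\le\rho_k\}$ for $k\ge1$. If $j\in J_k$ with $k\ge1$, then $\xi_j$ vanishes outside level $k$. If $j\in J_0$, then $\xi_j\le2p_j$ outside level $0$, and $\E[\xi_j;\text{level }0]\ge p_j/2$.
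\end{lemma}

Let $\rho(\omega)$ be the scale of the level of $\omega$, and put $c:=1/(8ns\sigma)$. With a constant $M$ to be chosen, define
\begin{equation}
 g_A(x|\omega):=G(x)\,\big(1+n\lambda x\,v_A\cdot\alpha\big)^{1/n}\,\theta(x,\omega),
 \label{eq:g}
\end{equation}
where
\[
 \theta(x,\omega):=\begin{cases}
 e^{-M\lambda^2\rho(1+x^2)},&|x|\le\ell\ \text{ and }\ \lambda\rho(1+|x|)\le c,\\
 0,&\text{otherwise}.
 \end{cases}
\]
We set $g_A=0$ where $\theta=0$. Elsewhere $|n\lambda x\,v_A\cdot\alpha|\le1/2$, so the root is well defined. After normalization, $g_A$ will be the distribution of the reading in an undisturbed run. The $n$th root ensures that a product of $n$ such factors lies below a linear function of $\alpha$, whose averages we know.

\begin{lemma}\label{lem:below}
There is a constant $M$ such that, for all sufficiently small $\lambda$,
\begin{equation}
 \E\Big[\xi_j\prod_{i=1}^mg_{A_i}(x_i|\omega)\Big]\le P(x_1,\dots,x_m,j)
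 \label{eq:below}
\end{equation}
for all $1\le m\le n$, all $\ahat_i\in\mathcal A$, all readings and all POVM outcomes.
\end{lemma}

\begin{proof}
There is nothing to prove if $p_j=0$. Let $j\in J_k$, and put
\[
 X:=1+\max_i|x_i|,\qquad y:=\lambda\sum_ix_iv_{A_i}.
\]
The response $\xi_j$ is supported where $\rho\ge\rho_k$. The left side of \eqref{eq:below} therefore vanishes unless
\begin{equation}
 X\le1+\ell,\qquad\lambda\rho_kX\le c,
 \label{eq:range}
\end{equation}
which we now assume. The inequality of arithmetic and geometric means, with $n-m$ extra factors equal to one, gives
\[
 \prod_{i=1}^m\big(1+n\lambda x_iv_{A_i}\cdot\alpha\big)^{1/n}\le1+y\cdot\alpha
\]
on the event $\lambda\rho X\le c$. Also $\sum_i(1+x_i^2)\ge X^2/2$. After division by $\prod_iG(x_i)$, the left side of \eqref{eq:below} is thus at most
\begin{equation}
 e^{-M\lambda^2\rho_kX^2/2}\,I,\qquad
 I:=\E\big[(1+y\cdot\alpha)\xi_j;\ \lambda\rho X\le c\big].
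 \label{eq:I}
\end{equation}
On this event $1+y\cdot\alpha\ge1/2$, and the event contains level $k$. Hence $I\ge p_j/4$ by Lemma \ref{lem:vector}.

If $k\ge1$, then $I=p_j+y\cdot b_j$ exactly. If $k=0$, the levels excluded from $I$ contribute to $p_j+y\cdot b_j$, in absolute value, at most
\[
 2p_j\sum_{k':\,\rho_{k'}>c/(\lambda X)}\pi_{k'}\big(1+4s|y|\rho_{k'}\big)=O(\lambda^2X^2)\,p_j .
\]
Here we used $|y|\le n\sigma\lambda X$ and summed two geometric series. In both cases,
\begin{equation}
 I\le p_j+y\cdot b_j+O(\lambda^2X^2)\,p_j .
 \label{eq:Iupper}
\end{equation}

On the quantum side, \eqref{eq:kraus} and \eqref{eq:range} give
\[
 \khat_{x_m}\cdots\khat_{x_1}|\psi\rangle=\prod_i\sqrt{G(x_i)}\,\big(|\psi\rangle+|\phi\rangle\big),\qquad
 |\phi\rangle=\frac\lambda2\sum_ix_i\ahat_i|\psi\rangle+O(\lambda^2X^2).
\]
No commutativity is used. We discard the term $\langle\phi|\ehat_j|\phi\rangle\ge0$ and estimate the remainder by \eqref{eq:cs}. Together with \eqref{eq:Iupper} and $I\ge p_j/4$, this gives
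\[
 \frac{P(x_1,\dots,x_m,j)}{\prod_iG(x_i)}\ge p_j+y\cdot b_j-O(\lambda^2X^2)\rho_kp_j
 \ge\big(1-C_1\lambda^2\rho_kX^2\big)I
\]
with a constant $C_1$ independent of $M$. By \eqref{eq:range}, $\lambda^2\rho_kX^2\le c\lambda(1+\ell)$, which tends to zero. For small $\lambda$ the last bracket is therefore at least $e^{-2C_1\lambda^2\rho_kX^2}$. Comparison with \eqref{eq:I} shows that $M=4C_1$ suffices. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:upper}]
\emph{Step 1: normalization.} Put $Z_A(\omega):=\int\ud x\,g_A(x|\omega)$. For $|nz|\le1/2$,
\[
 (1+nz)^{1/n}=1+z-\tfrac12(n-1)z^2+O(|z|^3).
\]
The linear term drops out of $Z_A$ because $\theta$ is even in $x$. By Markov's inequality,
\[
 \int G\,(1-\theta)\le2M\lambda^2\rho+\int_{|x|>\ell}G+\Big(\frac{\lambda\rho}c\Big)^3\int G\,(1+|x|)^3 ,
\]
and the middle term is $O(\lambda^2)$. For a suitable constant $C_2$ we conclude that $Z_A\ge1-\delta$ for all $\ahat\in\mathcal A$, where
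\[
 \delta(\omega):=\min\Big\{1,\ \tfrac12(n-1)\sigma^2\lambda^2|\alpha|^2+C_2(\lambda^2\rho+\lambda^3\rho^3)\Big\}.
\]
We average with Lemma \ref{lem:vector}(i). The levels with $\lambda\rho_k>1$ have total probability $O(\lambda^2)$. On the other levels, the terms containing $C_2$ are bounded by geometric series with sum $O(\lambda^2)$. Level $0$ contributes $O(\lambda^2)$, and at most $\ell/\ln\Lambda$ levels $k\ge1$ have $\lambda\rho_k\le1$. Hence
\begin{equation}
 \epsilon:=1-\E(1-\delta)^n\le n\,\E\delta\le\beta s^2\binom n2\sigma^2\lambda^2\ell+O(\lambda^2).
 \label{eq:eps}
\end{equation}

\emph{Step 2: the undisturbed runs.} The preparation produces a pair $(\omega,u)$, with $\omega$ as in Lemma \ref{lem:vector} and $u$ independent and uniform on $[0,1]$. The response of this pair to a POVM is $\xi_j(\omega)$. Neither depends on $\lambda$, and experiments with $m=0$ are reproduced.

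Call the pair \emph{stable} if $u<(1-\delta(\omega))^n$. A weak measurement of $\ahat$ leaves a stable pair unchanged and returns $x$ with density $g_A(x|\omega)/Z_A(\omega)$. For a record $\mathbf h=(\ahat_1,x_1,\dots,\ahat_m,x_m)$ with $1\le m\le n$, the stable pairs contribute the density
\[
 \tilde P(\mathbf h,j)=\E\Big[(1-\delta)^n\,\xi_j\prod_{i=1}^m\frac{g_{A_i}(x_i|\omega)}{Z_{A_i}(\omega)};\ \delta<1\Big].
\]
Since $(1-\delta)^n\le\prod_iZ_{A_i}$, Lemma \ref{lem:below} shows that $F:=P-\tilde P\ge0$.

\emph{Step 3: the remaining runs.} Put $F(\mathbf h):=\sum_jF(\mathbf h,j)$, and put $F(\emptyset):=\epsilon$ for the empty record. For both $P$ and $\tilde P$, the sum over $j$ is independent of the POVM, and integrating it over the last reading gives the density of the shorter record. Therefore $F(\mathbf h)$ is independent of the POVM, and
\[
 \int\ud x\,F(\mathbf h,\ahat,x)=F(\mathbf h)
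\]
for every record of length less than $n$.

We adjoin the records, labeled also by $\lambda$, as further ontic states. Under a weak measurement, a pair that is not stable acts as the empty record. Measuring $\ahat$ on the record $\mathbf h$ returns $x$ with density $F(\mathbf h,\ahat,x)/F(\mathbf h)$ and appends $(\ahat,x)$ to it. The response of a nonempty record to a POVM is $F(\mathbf h,j)/F(\mathbf h)$. The rules may be chosen arbitrarily when $F(\mathbf h)=0$, and for weak measurements on records of length at least $n$.

The ratios telescope, so these runs contribute exactly $F(\mathbf h,j)$. The total is $\tilde P+F=P$. The ontic state changes only if the initial pair is not stable, so $\Delta_n\le\epsilon$. Now \eqref{eq:eps} proves the theorem. \qed
\end{proof}

Two remarks concern the meaning of this model.

1) The disturbed runs contribute at most $\epsilon\ell+\E[|x|;|x|>\ell]=o(\lambda)$ to $\int\ud x\,xP(x,\varphi)$. The first-order shift comes entirely from undisturbed runs, even when the weak value is anomalous. The model also reproduces the dependence of sequential measurements on their order. As $\tilde P$ is symmetric under reordering, this dependence is due to disturbance, as argued in Ref.~\cite{Ips21}. It does not, however, require disturbance of order $\lambda$.

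2) The depth has to be fixed before $\lambda\to0$. Suppose that a model has every depth at each coupling. Taking $n$th roots in \eqref{eq:repeat} and letting $n\to\infty$ gives $q(B|\omega)\le\max_a\gamma_a(B)$ almost surely. For $B=(\lambda a_{\max},\infty)$, with $a_{\max}$ the largest eigenvalue, the right side is $1/2$. Thus $P(x\in B,\varphi)\le p/2+D$, where $p=|\langle\varphi|\psi\rangle|^2$. This is Pusey's inequality \cite{Pus14}, with repetition in place of noncontextuality. By \eqref{eq:first} it implies
\[
 D\ge\frac{\lambda p}{\sqrt{2\pi}}\,(\re\ahat_w-a_{\max})-O(\lambda^2).
\]
Some state in \eqref{eq:ladder} has $\re\ahat_w>a_{\max}$, so such a model violates loose DI too. Unlike \eqref{eq:test}, this argument relies on the quantum probabilities of arbitrarily rare events in arbitrarily long sequences.

\section{Conclusion}

The claim that weak measurements disturb only at second order contradicts the quantum statistics of two meters and post-selection in every ontological model. This holds for each observable and each pure state that is not one of its eigenstates. For any fixed number $n\ge2$ of meters, Eq.~\eqref{eq:main} gives the unavoidable disturbance, including its constant.

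The results also settle how far a fixed number of meters can support the view that anomalous weak values are caused by disturbance. If the quantity registered by the meter has finite variance, large weak values of the kind \eqref{eq:ladder} are almost entirely due to disturbance. To avoid this, one must accept a hidden quantity at least as dispersed as $\sigma T$, even for a spin one-half. Second-order disturbance cannot be retained in either case.

For several noncommuting observables, our bounds fix the order $\lambda^2\ln(1/\lambda)$ but differ by the factor $s^2$. We have not determined the optimal constant in that case, nor the behavior when $n$ grows as $\lambda$ decreases.

\appendix

\section{A hidden vector for all post-selections}
\label{app:vector}

Here we prove Lemma \ref{lem:vector}. Choose $0<\eta\le1/2$ with $(1-\eta)\beta>1$, and put
\[
 \rho_0^2:=\frac{3d}\eta,\qquad
 \pi_k:=\frac d{\eta\rho_{k-1}^2}\quad(k\ge1),\qquad
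 \pi_0:=1-\sum_{k\ge1}\pi_k .
\]
For any $\Lambda\ge2$ the sum is at most $4/9$, so $\pi_0\ge1/2$. For $k\ge1$ define
\[
 \kappa_k:=\big((1-\eta)\pi_k\big)^{-1/2},\qquad
 L:=\rho_k/\kappa_k=\Lambda\sqrt{(1-\eta)d/\eta}\ \ge1 .
\]
Note that $L$ does not depend on $k$. We write $e_\nu$ for the unit vectors of $\mathbb R^s$.

\emph{The probability space.} Level $0$ consists of $2s$ equally likely points $(\nu,\pm)$, with $\alpha=\pm4s\rho_0e_\nu$. A point of level $k\ge1$ is a pair $(\nu,z)$, where $\nu$ is uniform on $\{1,\dots,s\}$ and $z$ is an independent copy of $T_L$. There we put $\alpha=s\kappa_kz\,e_\nu$. As $|T_L|\le3L$, we have $|\alpha|\le3s\rho_k$. By \eqref{eq:TL},
\[
 \E[|\alpha|^2;\text{level }k]=\frac{s^2(1+\arsinh L)}{1-\eta}.
\]
Since $\arsinh L=\ln\Lambda+O(1)$ as $\Lambda\to\infty$, we can fix $\Lambda$ so that this is at most $\beta s^2\ln\Lambda$. This proves (i). None of these choices depends on a POVM.

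Now take a POVM, and write $p(J)$ and $b(J)$ for the sums of $p_j$ and $b_j$ over a set $J$. The last inequality in \eqref{eq:sums} gives $p(J_k)\le\eta\pi_k$ for $k\ge1$. In particular $p(J_0)\ge1/2$.

\emph{Responses on level $k\ge1$.} Add to $J_k$ a dummy outcome $*$, with
\[
 p_*:=\pi_k-p(J_k),\qquad b_*:=-b(J_k).
\]
Then $p_*\ge(1-\eta)\pi_k\ge p(J_k)$. Fix $\nu$. Give each $j\in J_k\cup\{*\}$ the probability $p_j/\pi_k$ and the value $w_j=b_{j\nu}/(\kappa_kp_j)$. These values have mean zero, and $|w_j|\le L$ by \eqref{eq:cs}. The Cauchy--Schwarz inequality and \eqref{eq:sums} give $b_{*\nu}^2\le p(J_k)$. The second moment of the values is therefore
\[
 (1-\eta)\Big[\sum_{j\in J_k}\frac{b_{j\nu}^2}{p_j}+\frac{b_{*\nu}^2}{p_*}\Big]
 \le(1-\eta)\Big[1+\frac{p(J_k)}{p_*}\Big]=\frac{(1-\eta)\pi_k}{p_*}\le1 .
\]
Lemma \ref{lem:coupling} supplies responses as functions of $z$. Averaging over $\nu$, we obtain
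\[
 \E[\xi_j;\text{level }k]=p_j,\qquad\E[\alpha\xi_j;\text{level }k]=b_j
 \qquad(j\in J_k\cup\{*\}).
\]
Whenever the dummy outcome occurs, we replace it by an outcome $j\in J_0$, drawn with probability $p_j/p(J_0)\le2p_j$.

\emph{Responses on level $0$.} For $j\in J_0$ put
\[
 p_j':=\frac{\pi_0\,p_j}{p(J_0)},\qquad
 b_j':=b_j-\frac{p_j}{p(J_0)}\,b(J_0),\qquad
 \xi_j(\nu,\pm):=\frac1{\pi_0}\Big(p_j'\pm\frac{b_{j\nu}'}{4\rho_0}\Big).
\]
Other outcomes have zero response on this level. The responses sum to one. They are nonnegative because $p_j'\ge p_j/2$ and $|b_j'|\le2\rho_0p_j$. They satisfy $\E[\xi_j;\text{level }0]=p_j'$ and $\E[\alpha\xi_j;\text{level }0]=b_j'$.

Property (iii) now holds by construction, and so does (ii) for $j\notin J_0$. For $j\in J_0$ we add the contributions of all levels:
\begin{align*}
 \E\xi_j&=\frac{p_j}{p(J_0)}\Big[\pi_0+\sum_{k\ge1}\big(\pi_k-p(J_k)\big)\Big]=p_j,\\
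 \E[\alpha\xi_j]&=b_j-\frac{p_j}{p(J_0)}\sum_{k\ge0}b(J_k)=b_j .
\end{align*}
The summation is justified by $\E|\alpha|<\infty$, and the last step uses \eqref{eq:sums}. This completes the proof.

\section{Bounds on disturbance in the literature}
\label{app:lit}

Since the earlier results differ mainly in their assumptions, we list the closest ones.

\begin{itemize}
\item Williams and Jordan \cite{WJ08} relate anomalous weak values to violations of a Leggett--Garg inequality \cite{LG85}. The inequality assumes a bounded signal and a noninvasive detector.

\item Pusey \cite{Pus14} and Kunjwal, Lostaglio and Pusey \cite{KLP19} exclude noncontextual models. Noncontextuality is used both to confine the response of the meter to the spectrum and to make the disturbance $O(\lambda^2)$, so their theorems refute the conjunction. Ref.~\cite{KLP19} also gives a minimally disturbing contextual model for one meter and one post-selection. The case $n=1$ of Theorem \ref{thm:upper} attains the same order for all post-selections at once. Theorem \ref{thm:lower} refutes the assumption on the disturbance by itself.

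\item Ferrie and Combes \cite{FC14} and Ipsen \cite{Ips15} obtain anomalous values from classical disturbance. Ref.~\cite{Ips15} also shows that a nontrivial weak measurement changes some pure quantum state at first order. That does not decide whether the change is Bayesian updating, a possibility raised in Ref.~\cite{Ips21}.

\item Bednorz, Franke and Belzig \cite{BFB13} show that correlations of weak measurements depend on their time order, while maintaining that the disturbance is of second order. Their notion of disturbance concerns the observed marginals, and in that sense their statement is correct. Theorem \ref{thm:lower} shows that it cannot hold for the ontic state.

\item Rybotycki et al.\ \cite{Ryb26} use two identical independent meters to avoid a bound on the hidden value, as we do in Section \ref{sec:lower}. Their inequality expresses the positivity of a conditional variance for one post-selection, and is derived for noninvasive meters. Inequality \eqref{eq:test} includes the disturbance explicitly and combines many post-selections. The combination is what produces a bound larger than every multiple of $\lambda^2$.
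\end{itemize}

\end{document}
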